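\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\real{\mathbb{R}}
\def\var{\mathrm{var}}
\def\sgn{\mathrm{sgn}}
\def\id{\mathrm{id}}
\def\Lip{\mathrm{Lip}}
\def\dist{\mathrm{dist}}
\def\one{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\QQ{\mathcal{Q}}

\begin{document}
\title[Higher order response and its failure]{Higher order response for piecewise expanding maps, and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_t$ be a family of piecewise expanding interval maps with SRB measures $\mu_t$, and let $R(t)=\int\psi\,d\mu_t$. If $f_t$ stays in one topological class, we show that $R$ is $C^j$ for $C^{j+1+\beta}$ branches and $C^{j-1}$ observables $\psi$. Both thresholds are sharp, discontinuities are allowed, and mixing is not needed. For unimodal families through a good map $f_0$, and for every such $\psi$ which is H\"older and not cohomologous to a constant, we prove that $R$ has a Taylor expansion of order $j$ at $0$ if and only if $f_t$ is tangent to order $j$ to the topological class of $f_0$. In particular, along a transversal family of good maps, $R$ is differentiable at no parameter.
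\end{abstract}
\maketitle

\section{Introduction}

Suppose that each member of a smooth family $f_t$ of dynamical systems has an SRB measure $\mu_t$. For the interval maps considered here, this means a unique absolutely continuous invariant probability measure $\mu_t=\rho_t\,dx$. Response theory asks how smooth the averages $R_\psi(t)=\int\psi\,d\mu_t$ are. They are differentiable for smooth uniformly hyperbolic attractors \cite{Ru}. Piecewise expanding unimodal maps are not structurally stable, and the general bound is Keller's modulus of continuity $|t\log|t||$ \cite{Ke}. See \cite{Ba2} for a survey, and \S\ref{defs} for definitions.

Baladi and Smania \cite{BS1} proved that $R_\psi$ is differentiable at $0$ when $f_t$ is tangent to the topological class of a good mixing unimodal map $f_0$. In the introduction of that paper they predicted that tangency of higher order should give Taylor expansions of higher order. In \cite[Theorem 3.1]{BS3} they treated families lying inside the class of a mixing unimodal map: $R_\psi$ is $C^j$ if $f_t$ is a $C^{j+1}$ family of piecewise $C^{j+2}$ maps and $\psi\in C^{j+\Lip}$. For $j=1$ they also reached continuous observables, assuming that $\partial_tf_t$ factors through $f_t$ \cite[Corollary 4.4]{BS3}.

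Two kinds of converse are known, both at first order. For a transversal family, \cite[Theorem 7.1]{BS1} produces \emph{some} observable for which $R_\psi$ is not Lipschitz at $0$. The critical point is assumed to be nonperiodic, and either nonrecurrent or with opposite slopes on its two sides. For a \emph{given} observable with positive variance, de Lima and Smania \cite{dLS} proved a central limit theorem for the difference quotients, which rules out differentiability at \emph{almost every} parameter. Contreras \cite{Co2} found the modulus of continuity at almost every parameter.\footnote{The abstract of the thesis \cite{Co1} uses the words ``never differentiable''. To our knowledge, the result behind them is the almost sure statement of \cite{Co2}.} These last results rest on the statistics of typical critical orbits.

In this article we find the sharp smoothness assumptions in the positive result, and we prove a converse which holds at every order, at every good map, and for each nondegenerate observable.

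Section~\ref{inclass} deals with families in a topological class. Theorem~\ref{main1} says that $R_\psi$ is $C^j$ for $\psi\in C^{j-1}$, if the branches and their first space derivatives are $C^{j+\beta}$ in $(t,x)$ for some $\beta>0$. Compared with \cite[Theorem 3.1]{BS3}, this saves two derivatives on the observable, and almost one derivative on the dynamics in each of $x$ and $t$. The maps may have any finite number of branches, with moving discontinuities, and need not be mixing. As in \cite{BS3}, we pull the transfer operators back by the conjugacies and let them act on functions of bounded $p$-variation. The gain comes from taking $p$ large and writing $R_\psi$ as a Young integral. Appendix~\ref{sharp} shows that the theorem fails for $\beta=0$, and also if $\psi^{(j-1)}$ is only bounded.

Section~\ref{criterion} deals with arbitrary unimodal families through a good map. Theorem~\ref{main2} says that tangency of order $j$ gives a Taylor expansion of order $j$, as predicted in \cite{BS1}. Its main content is the converse: if a single H\"older $C^{j-1}$ observable, not cohomologous to a constant, has such an expansion, then the family is tangent to order $j$. Nowhere differentiability along transversal families follows (Corollary~\ref{nowhere}). The difficulty is that the critical point may be arbitrarily recurrent. It is handled by Lemma~\ref{long}, where an average over scales provides monotone branches near the critical value which are long compared with their distance to it.

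The converse is proved only for unimodal maps, and we do not address smooth unimodal maps or higher dimensions.

\section{Definitions and notations -- Variation of the derivatives of the conjugacy}

\subsection{Formal definitions}\label{defs}

Let $I=[-1,1]$, let $j\ge1$ be an integer, and let $0<\beta<1$. A \emph{family of class $(j,\beta)$} consists of maps $f_t:I\to I$, $|t|\le\epsilon$, for which there are points $-1=a_0(t)<\dots<a_d(t)=1$ and functions $F_i(t,x)=F_{i,t}(x)$ on $[-\epsilon,\epsilon]\times\real$ such that
\begin{itemize}
\item $f_t=F_{i,t}$ on $(a_{i-1}(t),a_i(t))$, and $1<\lambda\le|\partial_xF_i|\le\Lambda$;
\item $F_i$ and $\partial_xF_i$ are locally $C^{j+\beta}$ in $(t,x)$.
\end{itemize}
A prime denotes $\partial_x$. Constants $C$ do not depend on $t$, and $\epsilon$ is decreased whenever needed. Observables are real valued. The family is \emph{in the topological class of $f_0$} if there are increasing homeomorphisms $h_t$ of $I$, with $h_0=\id$ and $h_t(a_i(0))=a_i(t)$, such that $h_t\circ f_0=f_t\circ h_t$ away from the points $a_i(0)$.

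The family is \emph{unimodal} if $d=2$, $a_1(t)=c=0$, each $f_t$ is continuous, and $f_t(\pm1)=-1$. We then label the left and right branches by $-$ and $+$, and put $c_{k,t}=f_t^k(c)$ and $c_k=c_{k,0}$. Let $M_t$ be the minimal period of $c$ under $f_t$, with $M_t=\infty$ if $c$ is not periodic. Following \cite{BS3}, the map $f=f_0$ is \emph{good} if $M_0=\infty$, or if $M_0=q$ and $|(f^{q-1})'(c_1)f'(c\pm)|>2$ for both signs. We set
$$
J(f,v)=\sum_{k=0}^{M_0-1}\frac{v(c_k)}{(f^k)'(c_1)}\,,
$$
and call the family \emph{transversal} at $0$ if $J(f_0,\partial_tf_t|_{t=0})\ne0$.

\begin{remark}
A $C^{j+1}$ family of piecewise expanding $C^{j+2}$ unimodal maps in the sense of \cite{BS3} is of class $(j,\beta)$ for every $\beta$. Indeed, one extends each branch a little by its Taylor polynomials at the endpoints, and then interpolates its derivative to a constant.
\end{remark}

The transfer operator is $\LL_t\varphi(x)=\sum_{f_t(y)=x}\varphi(y)/|f_t'(y)|$. It preserves integrals and has norm one on $L^1$. If the $a_i$ are continuous, then $\LL_t\to\LL_0$ strongly on $L^1$, as one checks on continuous functions. Invariant densities exist and are all of bounded variation \cite{LY}. A unimodal map has only one \cite{LiY}.

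The next lemma is a variant of the smooth motions of \cite[Proposition 2.4]{BS1}.

\begin{lemma}\label{motion}
Let $(\omega_n)_{0\le n<N}$ be a sequence of branch labels, with $N\le\infty$. If $N<\infty$, let $x_N(t)\in I$ be a given $C^{j+\beta}$ function. The equations $x_{n+1}(t)=F_{\omega_n,t}(x_n(t))$ have a unique bounded solution. The $C^{j+\beta}$ norms of the $x_n$ are bounded in terms of the family and of the norm of $x_N$ only. In particular, if $f_t$ is in the topological class of $f_0$, the functions $t\mapsto h_t(x)$, $x\in I$, are bounded in $C^{j+\beta}$.
\end{lemma}

\begin{proof}
The map $(x_n)\mapsto(F_{\omega_n,t}^{-1}(x_{n+1}))$ is a $\lambda^{-1}$-contraction of any large ball of $\ell^\infty$. It acts coordinatewise through finitely many $C^{j+\beta}$ functions, so it is $C^{j+\beta}$ jointly with $t$, uniformly in $\omega$ and $N$. The implicit function theorem gives the first claims. For the last one, take $x_0=x$ and $x_{n+1}=F_{\omega_n,0}(x_n)$, with $x_n$ in the closed domain of the branch $\omega_n$. Then $h_t(x_n)$ is the bounded solution.
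\end{proof}

\subsection{Banach spaces of bounded variation}

For $p\ge1$, let $\var_p(\varphi,U)$ be the supremum of $(\sum_i|\varphi(x_{i+1})-\varphi(x_i)|^p)^{1/p}$ over finite increasing sequences in $U$. Let $BV_p$ be the space of functions vanishing outside $I$ with finite $p$-variation, modulo changes on countable sets. Its norm is $\var_p(\varphi,\real)$, computed on the right continuous representative. We write $BV=BV_1$. The space $BV_p$ is an algebra, its norm dominates the supremum, and homeomorphisms of $I$ act on it isometrically. Its unit ball is compact in $L^1$. Let $CV_r$ be the space of continuous functions on $I$ for which the norm $\sup|\phi|+\var_r(\phi,I)$ is finite.

We use three inequalities. The first is immediate, the second is Young's theorem on Stieltjes integrals \cite{Yo}, and the third is integration by parts:
\begin{align}
\var_p\varphi&\le(2\sup|\varphi|)^{1-p_0/p}(\var_{p_0}\varphi)^{p_0/p}\,,&&p>p_0\,,\label{interp}\\
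\Big|\int_I\varphi\,d\phi\Big|&\le C\|\varphi\|_{BV_p}\|\phi\|_{CV_r}\,,&&1/p+1/r>1\,,\label{young}\\
\Big|\int_I\varphi\,d\phi\Big|&\le\|\varphi\|_{BV}\sup|\phi|\,,&&\phi\in C^0\,.\label{parts}
\end{align}

An \emph{$n$-cylinder} of $f_t$ is a maximal open interval $Z$ on which the first $n$ branches used by $f_t$ are constant. Put $\theta_Z=\sup_Z1/|(f_t^n)'|\le\lambda^{-n}$. By the usual distortion estimate, $\log|(f_t^n)'|\circ(f_t^n|_Z)^{-1}$ is Lipschitz, uniformly in $n$, $Z$ and $t$. We let $C_d\ge1$ be a bound for $\sup_Z|(f_t^n)'|/\inf_Z|(f_t^n)'|$.

The spectral result of Wong \cite{W} is used in \cite{BS3} for $p$ close to $1$. We need large $p$, and give a direct proof along classical lines.

\begin{lemma}\label{LYlemma}
Assume that $f_t$ is in the topological class of $f_0$, or that it is unimodal with $f_0$ good. For each $p\ge1$ there is $C$ such that, for all $n$ and all small $t$,
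\begin{gather}
\|\LL_t^n\varphi\|_{BV_p}\le C\|\varphi\|_{BV_p}\,,\qquad
\|\LL_t^n(\varphi/(f_t^n)')\|_{BV_p}\le C\lambda^{-n}\|\varphi\|_{BV_p}\,,\label{power}\\
\|(\varphi\circ f_t^n)/(f_t^n)'\|_{BV_p}\le C\lambda^{-n(1-1/p)}\|\varphi\|_{BV_p}\,.\label{pull}
\end{gather}
In the first case there are also constants $C_n$ with
\begin{equation}\label{LY}
\|\LL_t^n\varphi\|_{BV_p}\le C\lambda^{-n/p}\|\varphi\|_{BV_p}+C_n\|\varphi\|_{L^1}\,.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step I.} We show that the sum $\Theta_n=\sum_Z\theta_Z$ over $n$-cylinders is bounded in $n$ and $t$. It suffices to find $m$ and $\eta>0$ such that, for every interval $U$ with $|U|\le\eta$,
\begin{equation}\label{short}
\sum_Z\ \sup_{Z\cap U}1/|(f_t^m)'|\le1/2\,,
\end{equation}
the sum being over the $m$-cylinders which meet $U$. Indeed, apply (\ref{short}) to the images $f_t^n(Z)$ of length at most $\eta$, and use $\theta_Z\le C_d|Z|/\eta$ for the other $n$-cylinders. This gives $\Theta_{n+m}\le\Theta_n/2+2C_d\,d^m/\eta$.

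In the first case take $2\lambda^{-m}\le1/2$. By Lemma~\ref{motion} the lengths of the $m$-cylinders are bounded below, so a short interval meets at most two of them.

In the second case, given $m$, take $\eta$ and $\epsilon$ so small that $c\in f_t^k(U)\cap f_t^{k'}(U)$, with $k<k'<m$, forces $c_{k'-k}=c$. If $M_0=\infty$, or if no $f_t^k(U)$ with $k<m$ contains $c$, the sum is at most $2\lambda^{-m}$. Otherwise $M_0=q$. Let $k$ be the first time with $c\in f_t^k(U)$, and let $l=\lfloor(m-k)/q\rfloor$. Then $U$ meets at most $2^{l+1}$ cylinders. By goodness, $|(f_t^m)'|\ge\lambda^k\nu^l$ on $U$ for small $\eta$ and $\epsilon$, where $\nu>2$ depends only on $f_0$. The sum is thus at most $2\lambda^{-k}(2/\nu)^l$, which gives (\ref{short}) if $m$ was chosen large.

{\bf Step II.} By distortion,
$$
\|\one_Z\varphi/(f_t^n)'\|_{BV_p}\le C\theta_Z\Big(\var_p(\varphi,Z)+\frac1{|Z|}\int_Z|\varphi|\,dx\Big)\,.
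$$
The sum over $Z$ of the left sides bounds $\|\LL_t^n\varphi\|_{BV_p}$. By H\"older's inequality,
$$
\sum_Z\theta_Z\var_p(\varphi,Z)\le\Theta_n^{1-1/p}\Big(\sum_Z\theta_Z\var_p(\varphi,Z)^p\Big)^{1/p}\le C\lambda^{-n/p}\|\varphi\|_{BV_p}\,.
$$
This gives (\ref{LY}) and the first bound in (\ref{power}). The second is obtained in the same way, with $\theta_Z^2$ in place of $\theta_Z$. Finally, functions $\varphi_Z$ carried by disjoint intervals satisfy $\|\sum\varphi_Z\|_{BV_p}^p\le2^{p-1}\sum\|\varphi_Z\|_{BV_p}^p$. So the left side of (\ref{pull}) is at most $C(\sum\theta_Z^p)^{1/p}\|\varphi\|_{BV_p}$, and $\sum\theta_Z^p\le\lambda^{-n(p-1)}\Theta_n$.
\end{proof}

\subsection{Smoothness of the conjugacy in $p$-variation}

The infinitesimal conjugacy $\partial_th_t|_{t=0}$ is known to be H\"older \cite[Proposition 2.3]{BS3}, and even log-Lipschitz \cite{GS}. We need only bounds on variations, which follow at all orders from (\ref{pull}).

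\begin{proposition}\label{conj}
Let $f_t$ be a family of class $(j,\beta)$ in the topological class of $f_0$, and let $r>1$. There is $\gamma>0$ such that $t\mapsto1/|f_t'\circ h_t|$ is $C^{j+\gamma}$ with values in $BV_{2/\beta}$, and $t\mapsto\Psi\circ h_t$ is $C^{j+\gamma}$ with values in $CV_r$ for each $\Psi\in C^\infty$. In addition,
\begin{equation}\label{Psibound}
\sup|\partial_t^j(\Psi\circ h_t)|+\sum_{k<j}\|\partial_t^k(\Psi\circ h_t)\|_{CV_r}\le C\|\Psi\|_{C^j}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $1\le k\le j$. By Lemma~\ref{motion}, $\partial_t^kh_t$ is bounded. It is continuous in $x$, as a uniform limit of difference quotients. Put $\alpha_k=(\partial_t^kh_t)\circ h_t^{-1}$. Differentiating the conjugacy equation $k$ times gives
$$
\alpha_k\circ f_t-f_t'\,\alpha_k=v_k\,,
$$
where, on each branch, $v_k$ is a polynomial in $\alpha_1,\dots,\alpha_{k-1}$ and in the derivatives of $F_i$ of order at most $k$. These derivatives are $C^1$ in $x$. Outside a countable set we have
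$$
\alpha_k=-\sum_{n\ge0}\frac{(v_k/f_t')\circ f_t^n}{(f_t^n)'}\,.
$$
By (\ref{pull}) and induction on $k$, the functions $\alpha_k$, and thus $\partial_t^kh_t$, are bounded in $CV_{r_0}$ for every $r_0>1$. The chain rule now gives (\ref{Psibound}). It also shows that the $t$-derivatives of order at most $j$ of $\Psi\circ h_t$ and of $1/|f_t'\circ h_t|$ are bounded in $CV_{r_0}$ and in $BV_{1/\beta}$, respectively.

By Lemma~\ref{motion}, all these derivatives are $\beta$-H\"older in $t$ for the supremum norm. By (\ref{interp}), with $r_0<r$, they are H\"older in $t$ for the norms of $CV_r$ and $BV_{2/\beta}$. Since each one is the integral in $t$ of the next, they are derivatives in these spaces.
\end{proof}

From now on $p=2/\beta$, and $r>1$ is fixed with $1/p+1/r>1$.

\section{Differentiability of the SRB measure via Young integrals}\label{inclass}

The main result of this section contains \cite[Theorem 3.1]{BS3}. Its uniqueness assumption is automatic for unimodal maps.

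\begin{theorem}\label{main1}
Let $f_t$ be a family of class $(j,\beta)$ in the topological class of $f_0$, and assume that $f_0$ has only one absolutely continuous invariant probability measure. There are $\hat\epsilon>0$ and $C$ with the following properties. For $|t|\le\hat\epsilon$, the map $f_t$ has only one such measure $\mu_t$. For every $\psi\in C^{j-1}(I)$, the function $R_\psi(t)=\int\psi\,d\mu_t$ is $C^j$ on $[-\hat\epsilon,\hat\epsilon]$, and
$$
\|R_\psi\|_{C^j}\le C\|\psi\|_{C^{j-1}}\,.
$$
\end{theorem}

\begin{proof}
{\bf Step I.} Put $\Pi\varphi=(\frac12\int\varphi\,dx)\one_I$. By (\ref{LY}), the compactness of $BV_p\subset L^1$, and Hennion's theorem \cite{He}, the essential spectral radius of $\LL_t$ on $BV_p$ is at most $\lambda^{-1/p}$. So $\id-\LL_t+\Pi$ is Fredholm of index zero on $BV_p$, and likewise on $BV$. For $t=0$ it is injective. Indeed, an element of the kernel has zero integral, so it is fixed by $\LL_0$, so it is a multiple of $\rho_0$, and hence vanishes.

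The isometry $\varphi\mapsto\varphi\circ h_t$ conjugates $\LL_t$ and $\Pi$ to
$$
\widehat\LL_t\varphi=\LL_0\Big(\frac{|f_0'|}{|f_t'\circ h_t|}\,\varphi\Big)\,,\qquad
\widehat\Pi_t\varphi=\Big(\frac12\int\varphi\,dh_t\Big)\one_I\,.
$$
By Proposition~\ref{conj} and (\ref{young}), these are $C^{j+\gamma}$ families of operators on $BV_p$. Therefore, for small $t$, the inverses
$$
\QQ_t=(\id-\LL_t+\Pi)^{-1}\,,\qquad\widehat\QQ_t=(\id-\widehat\LL_t+\widehat\Pi_t)^{-1}
$$
exist and are uniformly bounded on $BV_p$, and $\widehat\QQ_t$ is $C^{j+\gamma}$ in $t$. Every invariant probability density of $f_t$ equals $\rho_t=\frac12\QQ_t\one_I$, which proves uniqueness.

The operators $\QQ_t$ are also uniformly bounded on $BV$. Indeed, if $\varphi\in BV$, then $u=\QQ_t\varphi\in BV$ by the Fredholm property. We have $\|u\|_{L^1}\le C\|\varphi\|_{BV}$ and
$$
u=\LL_t^nu+\sum_{k<n}\LL_t^k(\varphi-\Pi\varphi)\,.
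$$
It remains to apply (\ref{LY}) on $BV$, with a fixed large $n$.

{\bf Step II.} For later use we study the more general functions
$$
T_{\psi,y}(t)=\int\psi\,\QQ_t(\one_{[-1,h_t(y)]})\,dx\,,\qquad y\in I\,.
$$
Note that $R_\psi=\frac12T_{\psi,1}$. Assume first that $\psi\in C^\infty$. Put $\Psi(x)=\int_0^x\psi$ and $u_t=\widehat\QQ_t\one_{[-1,y]}$. Stieltjes integrals are invariant under increasing homeomorphisms, so
$$
T_{\psi,y}(t)=\int u_t\,d(\Psi\circ h_t)\,.
$$
By (\ref{young}) and Proposition~\ref{conj}, this function is $C^{j+\gamma}$, uniformly in $y$, and
$$
T_{\psi,y}^{(k)}(t)=\sum_{l=0}^k\binom kl\int\partial_t^lu_t\;d\big(\partial_t^{k-l}(\Psi\circ h_t)\big)\,,\qquad k\le j\,.
$$
By (\ref{young}) and (\ref{Psibound}), each term with $k-l<j$ is at most $C\|\Psi\|_{C^j}$. In the only other term, $u_t$ is not differentiated. As $u_t$ is bounded in $BV$, the same bound follows from (\ref{parts}) and (\ref{Psibound}). Hence $\|T_{\psi,y}\|_{C^j}\le C\|\psi\|_{C^{j-1}}$. By density, this bound and the $C^j$ smoothness extend to all $\psi\in C^{j-1}$.
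\end{proof}

The next lemma collects the by-products which are needed in Section~\ref{criterion}. We put $\PP_t=(\id+\LL_t)/2$. Using this operator in place of $\LL_t$ removes the need for mixing.

\begin{lemma}\label{extra}
Under the assumptions of Theorem~\ref{main1}, the following hold for small $t$.
\begin{itemize}
\item[(a)] For $\psi\in C^{j-1}$, the set $\{T_{\psi,y}:y\in I\}$ is relatively compact in $C^j$.
\item[(b)] There is $\xi<1$ with $\|\PP_t^n\varphi-\rho_t\int\varphi\,dx\|_{BV_p}\le C\xi^n\|\varphi\|_{BV_p}$.
\item[(c)] If $\|\varphi\|_{BV_p}\le1$ and $\|\varphi\|_{L^1}\le\delta\le1/2$, then $\|\QQ_t\varphi\|_{L^1}\le C\delta|\log\delta|$.
\item[(d)] If $\varphi_t$ is bounded in $BV_p$ and $\varphi_t\to\varphi_0$ in $L^1$, then $\QQ_t\varphi_t\to\QQ_0\varphi_0$ in $L^1$.
\item[(e)] For intervals $U\subset I$, we have $|h_t(U)|/|U|\to1$ as $|U|\to0$ and $t\log|U|\to0$.
\end{itemize}
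\end{lemma}

\begin{proof}
(a) For smooth $\psi$ the set is bounded in $C^{j+\gamma}$. The general case follows by approximation, since the bound of Step II is uniform in $y$.

(b) On the functions of zero integral, $\LL_0$ is power bounded and $\id-\LL_0$ is invertible. So $\PP_0$ has spectral radius less than $1$ there. The operator $\varphi\mapsto\PP_t\varphi-\rho_t\int\varphi\,dx$, once conjugated by $h_t$, is norm continuous in $t$. So one of its powers has norm at most $1/2$ for all small $t$.

(c) We have $\QQ_t\varphi=\rho_t\int\varphi\,dx+\frac12\sum_{n\ge0}\PP_t^n(\varphi-\Pi\varphi)$. The $n$th term has $L^1$ norm at most $C\min(\delta,\xi^n)$.

(d) The functions $\QQ_t\varphi_t$ are bounded in $BV_p$, and every $L^1$ limit point $u$ solves $(\id-\LL_0+\Pi)u=\varphi_0$.

(e) Put $\widehat\PP_t=(\id+\widehat\LL_t)/2$. The weights of $\widehat\LL_t$ and $\LL_0$ differ by a factor $e^{O(t)}$. By positivity and (b),
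$$
|h_t(U)|=\int\widehat\PP_t^n\one_U\,dh_t=e^{O(nt)}\int\PP_0^n\one_U\,dh_t=e^{O(nt)}\Big(|U|\int\rho_0\,dh_t+O(\xi^n)\Big)\,.
$$
Take the least $n$ with $\xi^n\le|U|^2$, and note that $\int\rho_0\,dh_t\to1$.
\end{proof}

\section{Tangency is necessary and sufficient at every order}\label{criterion}

In this section $f_t$ is unimodal and $f=f_0$. Let $[f]$ be the set of piecewise expanding unimodal maps which are topologically conjugate to $f$. We say that $f_t$ is \emph{tangent to order $j$} to $[f]$ if
$$
\dist(f_t,[f]):=\inf_{g\in[f]}\ \sup_I|f_t-g|=o(|t|^j)\,.
$$
A function has a \emph{Taylor expansion of order $j$} at $0$ if it differs from a polynomial by $o(|t|^j)$. An observable $\psi$ is \emph{cohomologous to a constant} for $f$ if $\psi-\int\psi\,d\mu_0=u-u\circ f$ holds $\mu_0$-almost everywhere, with $u\in L^\infty(\mu_0)$. If such a $\psi$ is continuous, its centred Birkhoff sums are uniformly bounded on the support of $\mu_0$. So its asymptotic variance vanishes, and it has the same average on all periodic orbits in that support.

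\begin{theorem}\label{main2}
Let $f_t$ be a unimodal family of class $(j,\beta)$ with $f=f_0$ good, and let $\psi\in C^{j-1}(I)$.
\begin{enumerate}
\item If $f_t$ is tangent to order $j$ to $[f]$, then $R_\psi$ has a Taylor expansion of order $j$ at $0$.
\item Assume that $\psi$ is H\"older (which is automatic if $j\ge2$) and not cohomologous to a constant for $f$. If $R_\psi$ has a Taylor expansion of order $j$ at $0$, even on one side only, then $f_t$ is tangent to order $j$ to $[f]$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{nowhere}
Let $f_t$, with $t$ in an open interval, be a unimodal family of good maps which is locally of class $(1,\beta)$ and transversal at every $t$. Let $\psi$ be H\"older and not cohomologous to a constant for any $f_t$. Then $R_\psi$ has no finite one-sided derivative at any parameter.

For example, for the tent maps $f_t(x)=t-1-t|x|$, the mean $t\mapsto\int x\,d\mu_t$ is nowhere differentiable on $(\sqrt2,2)$.
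\end{corollary}

We need two preparations. The first is a projection onto the topological class. Such deformations were constructed in \cite{BS2}, and we include a proof adapted to our smoothness assumptions. Let $\omega_k=\sgn(c_k)$ for $1\le k<M_0$. Let $\hat x_k(t)$ be the bounded solution of $\hat x_{k+1}=F_{\omega_k,t}(\hat x_k)$, with $\hat x_q=c$ if $M_0=q$. Set
$$
\kappa(t)=c_{1,t}-\hat x_1(t)\,.
$$
By Lemma~\ref{motion}, $\kappa$ is $C^{j+\beta}$. Clearly $\kappa(0)=0$, and differentiating the recursion gives $\partial_t\kappa(0)=J(f,\partial_tf_t|_{t=0})$.

\begin{lemma}\label{project}
There are $X\in C_c^\infty(\real)$, vanishing near $-1$, with $J_X:=J(f,X\circ f)>0$, and a $C^{j+\beta}$ function $b(t)$, with $b(0)=0$, such that
$$
\tilde f_t=\Phi_t\circ f_t\,,\qquad\Phi_t=\id-b(t)X\,,
$$
is a unimodal family of class $(j,\beta)$ in the topological class of $f$. Moreover, $\kappa(t)=(J_X+o(1))\,b(t)$ and $C^{-1}|b(t)|\le\dist(f_t,[f])\le C|b(t)|$.
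\end{lemma}

\begin{proof}
Take $0\le X\le1$, with $X(c_1)=1$ and support close to $c_1$. Since $c_{k+1}\ne c_1$ for $1\le k<M_0$, the number $J_X$ is close to $1$. Define $\kappa(t,b)$ as above for the maps $f_t-bX\circ f_t$; Lemma~\ref{motion} holds equally with two parameters. We have $\partial_b\kappa(0,0)=-J_X$. So $\kappa(t,b(t))=0$ defines a $C^{j+\beta}$ function $b$, and $\kappa(t)=(J_X+o(1))b(t)$.

Fix a small $t$, and let $x_k$ be the solution associated with the branches of $\tilde f_t$. Then $x_1=\tilde f_t(c)$, and $\varepsilon=\sup_k|x_k-c_k|$ is small. If $c_1=1$ then $x_1=1$, so $\tilde f_t(I)\subset I$ in all cases. We claim that $\omega_kx_k>0$ for $1\le k<M_0$. This is clear if $M_0<\infty$, so assume $M_0=\infty$.

Put $\Delta=\sup_k\max(0,-\omega_kx_k)$. If $\omega_kx_k<0$, then $|c_k|\le\varepsilon$ and $x_{k+1}\ge x_1+|x_k|$, whereas $c_{k+1}<c_1$. Let $n\ge1$ be the least integer with $\omega_{k+n}\ne\omega_n$. It exists by expansion, and it is large when $\varepsilon$ is small, uniformly in $k$. The sign of $x_{k+n}-x_n$ is opposite to that of $c_{k+n}-c_n$, which is $\omega_{k+n}=-\omega_n$. Therefore
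$$
\lambda^{n-1}|x_k|\le|x_{k+n}-x_n|=-\omega_{k+n}x_{k+n}-\omega_nx_n\le2\Delta\,.
$$
It follows that $\Delta\le\Delta/2$. So $\Delta=0$ and $x_k=\tilde f_t^k(c)$. Suppose now that $x_m=0$, with $m\ge1$ minimal. Then $m$ is large, and $\omega_{lm+k}=\omega_k$ for $0<k<m$ and all $l$. Hence $|c_{(l+1)m}-c_m|\ge\lambda^m|c_{lm}|$ for all $l$. Taking suprema over $l$ gives $\lambda^m\le2$, a contradiction. This proves the claim.

So $\tilde f_t$ and $f$ have the same kneading sequence. Since both are expanding, they are conjugate (see \cite[\S II.3]{MS}). In particular $\dist(f_t,[f])\le C|b(t)|$. Conversely, if $g\in[f]$, then for $1\le k<M_0$ the point $g^k(c)$ has sign $\omega_k$, and
$$
|\hat x_k(t)-g^k(c)|\le\lambda^{-1}\big(|\hat x_{k+1}(t)-g^{k+1}(c)|+\sup|f_t-g|\big)\,.
$$
Thus $|\kappa(t)|\le C\sup|f_t-g|$.
\end{proof}

The second preparation is Baladi's decomposition of the density \cite[Proposition 3.3]{Ba}, in a uniform version for $C^{2+\beta}$ branches. Write $D_k=(f_t^k)'(c_{1,t})$ for $0\le k<M_t$.

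\begin{lemma}\label{saltus}
If $f$ is good, then $\rho_t$ is bounded in $BV$ and tends to $\rho_0$ in $L^1$. On $I$ we have
\begin{equation}\label{dec}
\rho_t=\rho_{reg,t}+s_t\sum_{k=1}^{M_t}\frac{\one_{[-1,c_{k,t}]}}{D_{k-1}}\,,\qquad\rho_{reg,t}(x)=-\int_x^1w_t\,,
\end{equation}
where $s_t$ is bounded, $w_t$ is bounded in $BV_p$, and $w_t\to w_0$ in $L^1$. Also, $\rho_0\ne\rho_{reg,0}$.
\end{lemma}

\begin{proof}
The density $\rho_t$ is a limit of averages of the functions $\LL_t^n(\frac12\one_I)$, so it is bounded in $BV$ by (\ref{power}). Every $L^1$ limit point as $t\to0$ is fixed by $\LL_0$, and so equals $\rho_0$.

Since $f_t$ is continuous, integration against test functions shows that the Stieltjes measure $d\rho_t$ on $\real$ is the image of $d(\rho_t/f_t')$ under $f_t$. Away from $c$,
$$
d(\rho_t/f_t')=d\rho_t/f_t'-\rho_tf_t''/(f_t')^2\,dx\,.
$$
At $c$ there is an atom, of bounded mass $-s_t$. Taking images respects the splitting into atomic, singular continuous and absolutely continuous parts, and division by $f_t'$ contracts total variation. So the singular continuous part of $d\rho_t$ vanishes, the atomic part is $-s_t\sum_{k=1}^{M_t}\mathrm{Dirac}_{c_{k,t}}/D_{k-1}$, and the remaining part has density
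$$
w_t=-\sum_{n\ge1}\LL_t^n\Big(\frac{\rho_tf_t''/f_t'}{(f_t^n)'}\Big)\,.
$$
This gives (\ref{dec}). By (\ref{power}), the series converges in $BV_p$ uniformly in $t$, and each term is $L^1$-continuous at $t=0$. The series also shows that $|w_0|\le C\rho_0$. If $\rho_0=\rho_{reg,0}$, Gronwall's inequality would therefore give $\rho_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We apply Section~\ref{inclass} to the family $\tilde f_t$ of Lemma~\ref{project}. The symbols $h_t$, $\QQ_t$, $T_{\psi,y}$, $\tilde\LL_t$, $\tilde\rho_t$ and $\tilde R_\psi$ refer to that family, and $b=b(t)$. We have
$$
\rho_t-\tilde\rho_t=\QQ_t(\rho_t-\tilde\LL_t\rho_t)\,,\qquad\tilde\LL_t\rho_t=(\rho_t/\Phi_t')\circ\Phi_t^{-1}\,.
$$
Since $\rho_t$ is bounded in $BV$, so is $\rho_t-\tilde\LL_t\rho_t$, and the $L^1$ norm of the latter is $O(b)$. By Lemma~\ref{extra}(c),
\begin{equation}\label{keller}
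R_\psi(t)-\tilde R_\psi(t)=O(b\log|b|)\,.
\end{equation}
If $f_t$ is tangent to order $j$, then $b=o(|t|^j)$. As $b$ is $C^{j+\beta}$, this gives $b=O(|t|^{j+\beta})$. Part (1) now follows from (\ref{keller}) and Theorem~\ref{main1}.

To prove (2), assume that $f_t$ is not tangent to order $j$, and that $R_\psi$ has a Taylor expansion of order $j$ as $t\downarrow0$ (change $t$ to $-t$ if needed). We shall show that $\psi$ is cohomologous to a constant. Decreasing $j$, we may assume that
$$
\kappa(t)=at^j+o(t^j)\,,\qquad b(t)=(a/J_X)\,t^j+o(t^j)\,,\qquad a\ne0\,.
$$
By Theorem~\ref{main1}, $R_\psi-\tilde R_\psi$ has a Taylor expansion of order $j$ as $t\downarrow0$. By (\ref{keller}), its terms of degree less than $j$ vanish. So
\begin{equation}\label{hyp}
(R_\psi(t)-\tilde R_\psi(t))/b(t)\ \mbox{ converges as }t\downarrow0\,.
\end{equation}
Steps I--IV convert (\ref{hyp}) into information on a Weierstrass-type function near $c_1$. Step V magnifies this information to a fixed interval.

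\smallskip
{\bf Step I.} Put $\psi_t=\psi-\tilde R_\psi(t)$ and
$$
\cA_t(\varphi)=\int\psi_t\,\QQ_t\varphi\,dx\,,\qquad A_t(x)=\cA_t(\one_{[-1,x]})\,.
$$
Formally, $A_t$ is a primitive of $\sum_n\psi_t\circ\tilde f_t^n$, up to an affine term; such primitives are studied in \cite{GS}. By Lemma~\ref{extra}(c), the $A_t$ have a common modulus of continuity $C\delta|\log\delta|$. By Lemma~\ref{extra}(d), $A_t\to A_0$ uniformly. The equality $\cA_t(\varphi)=\int\varphi\,dA_t$ holds for step functions, and it extends to $\varphi\in BV$ by (\ref{interp}) and (\ref{young}). Since $\int\psi_t\tilde\rho_t\,dx=0$, we have
\begin{equation}\label{cob}
\cA_t(\varphi-\tilde\LL_t\varphi)=\int\psi_t\,\varphi\,dx\,.
\end{equation}
Take for $\varphi$ the indicator function of an interval. For $x$ and $y$ in the same closed half of $I$, we get
\begin{equation}\label{feq}
A_t(x)-A_t(y)=\int_y^x\psi_t+\int_y^x\frac{d(A_t\circ\tilde f_t)}{\tilde f_t'}\,.
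\end{equation}

\smallskip
{\bf Step II.} By (\ref{cob}), $R_\psi-\tilde R_\psi=\cA_t(\rho_t-\tilde\LL_t\rho_t)$. We isolate the contribution of the jumps, as in \cite{BS1,dLS}. By (\ref{dec}),
\begin{align*}
\rho_t-\tilde\LL_t\rho_t&=s_t\sum_{k=1}^{M_t}\frac{\one_{[-1,c_{k,t}]}-\one_{[-1,\Phi_t(c_{k,t})]}}{D_{k-1}}-b\,\varphi_t\circ\Phi_t^{-1}\,,\\
\varphi_t(y)&=X(y)\int_0^1w_t(y-ubX(y))\,du+\frac{\rho_t(y)X'(y)}{\Phi_t'(y)}\,.
\end{align*}
By Lemma~\ref{saltus}, the function $\varphi_t\circ\Phi_t^{-1}$, which vanishes outside $I$, is bounded in $BV_p$ and converges in $L^1$. So Lemma~\ref{extra}(d) and (\ref{hyp}) show that
\begin{equation}\label{wild}
\frac{s_t\Sigma(t)}{b(t)}\mbox{ converges as }t\downarrow0\,,\quad\mbox{where}\quad
\Sigma(t)=\sum_{k=1}^{M_t}\frac{A_t(c_{k,t})-A_t(\tilde f_t(c_{k-1,t}))}{D_{k-1}}\,.
\end{equation}

\smallskip
{\bf Step III.} We select parameters whose critical orbits follow a long branch of $f$. If $M_0=\infty$, put $k_0=0$ and $\sigma=\sgn(a)$. (If $c_1=1$, then $\kappa(t)=c_{1,t}-1\le0$, so that $\sigma=-1$.) If $M_0=q$, put $k_0=q$ and $\sigma=-1$.

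Fix a small $\eta>0$. Lemma~\ref{long} below gives $\delta_i\to0$ and integers $N_i$ such that $K_i=c_1+\sigma(\delta_i/2,\delta_i)$ lies in an $N_i$-cylinder of $f$, and $|f^{N_i}(K_i)|\ge\eta/(2C_d)$. Passing to a subsequence, all these images contain an open interval $W'$. Fix a nontrivial compact interval $W\subset W'$. Let $\phi_i:W'\to K_i$ be the inverse branch of $f^{N_i}$. By distortion, $|\phi_i'|$ is comparable to $\delta_i$, the integer $N_i$ is comparable to $|\log\delta_i|$, and $\phi_i'/\delta_i$ is uniformly Lipschitz. Along a further subsequence,
\begin{equation}\label{zeta}
\sigma(\phi_i-c_1)/\delta_i\to\zeta\quad\mbox{in }C^1(W')\,,
\end{equation}
where $1/2\le\zeta\le1$, and $\zeta'$ is Lipschitz and bounded away from zero. We often drop the index $i$, and limits are now taken as $i\to\infty$.

Let $z\in W$, let $0\le t=O(\delta^{1/j})$, and put $n=k_0+N$. Define
$$
y_k=h_t(c_k)\quad(0\le k\le k_0)\,,\qquad y_k=h_t\big(f^{k-k_0-1}(\phi(z))\big)\quad(k_0<k\le n+1)\,.
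$$
Then $\tilde f_t(y_k)=y_{k+1}$, except that $\tilde f_t(y_{k_0})=h_t(c_1)$. Pull $y_{n+1}=h_t(z)$ back by the corresponding branches of $f_t$:
$$
x_{n+1}=y_{n+1}\,,\qquad x_k=F_{\sgn(y_k),t}^{-1}(x_{k+1})\quad(k_0<k\le n)\,.
$$
By the mean value theorem, for some $y_k^*$ between $x_k$ and $y_k$,
$$
x_k-y_k=\frac{x_{k+1}-y_{k+1}-bX(f_t(y_k))}{F'_{\sgn(y_k),t}(y_k^*)}\,.
$$
Hence $|x_k-y_k|\le C|b|$. Also, for each fixed $k>k_0$, we have $x_k-y_k=(\gamma_k+o(1))b$, uniformly in $t$, with $\gamma_k$ independent of $z$. Summing the recursion gives $\gamma_{k_0+1}=X(c_1)-J^*$. Here $J^*=J_X$ if $M_0=\infty$, while $J^*=J_X\,m'/(m'-1)$ if $M_0=q$, with $m'=(f^q)'(c_1-)>2$. Since $h_t(c_1)=c_{1,t}-bX(c_{1,t})$, Lemma~\ref{extra}(e) and (\ref{zeta}) give
$$
x_{k_0+1}-c_{1,t}=\sigma\delta\zeta(z)-J^*b+o(\delta)\,.
$$
If $M_0=q$, then $f_t^{q-1}$ maps $c_{1,t}-\kappa(t)$ to $c$. So $c_{q,t}$ stays strictly on one side of $c$ for small $t>0$, and $c_{1,t}-c_{q+1,t}=(m+o(1))|\kappa(t)|$, where $m>2$ by goodness. In both cases we find
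$$
x_{k_0+1}-c_{k_0+1,t}=\sigma\big(\delta\zeta(z)-a^*t^j\big)+o(\delta)\,,
$$
with $a^*=|a|$ if $M_0=\infty$, and $a^*=m|a|-am'/(m'-1)$ if $M_0=q$. Note that $a^*>0$. The intermediate value theorem gives a parameter $t=t_i(z)>0$ such that
\begin{equation}\label{param}
x_{k_0+1}=c_{k_0+1,t}\,,\qquad t_i(z)/\delta_i^{1/j}\to\tau(z):=(\zeta(z)/a^*)^{1/j}\,.
\end{equation}

We claim that, for this parameter and large $i$, the points $x_k$ and $y_k$ have the same nonzero sign for $k_0<k\le n$. It then follows that $x_k=c_{k,t}$ for $k_0<k\le n+1$, and that $M_t>n$.

Assume first $M_0=\infty$. The point $\phi(z)$ is at distance at least $\delta/C$ from $\partial K$, and $c\notin f^{k-1}(K)$ for $k\le N$. Hence $|f^{k-1}(\phi(z))|\ge\lambda^{k-1}\delta/C$. For fixed $k$ this point tends to $c_k\ne c$. So $\min_{1\le k\le N}|f^{k-1}(\phi(z))|/\delta\to\infty$. By Lemma~\ref{extra}(e), applied to intervals with endpoint $c$, we get $\min_{1\le k\le N}|y_k|/\delta\to\infty$. Since $x_k-y_k=O(\delta)$, the claim follows.

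Assume next $M_0=q$. Then $|x_k-c_k|\le2\eta$ for $k_0<k\le n$, so only the multiples of $q$ need to be checked. Put $e_l=c_{1,t}-c_{lq+1,t}$, so that $e_1\ge2|\kappa|$. Suppose that $c_{lq+1,t}=x_{lq+1}$ and $e_l\ge2|\kappa|$, with $(l+1)q\le n$. Then $c_{lq+1,t}$ lies to the left of $c_{1,t}-\kappa$, at distance at least $e_l/2$. So $c_{(l+1)q,t}$ lies on the side of $c$ onto which $f^{q-1}$ maps a left neighbourhood of $c_1$. This is the side of $y_{(l+1)q}$. By goodness $e_{l+1}\ge e_l$, and the claim follows by induction.

To summarise, for $t=t_i(z)$ and $1\le k\le n$, the points $c_{k,t}$ and $y_k$ lie in the same closed half of $I$, and $|c_{k,t}-y_k|\le C|b|$. For fixed $k$, the numbers $c_{k,t}$, $D_k$ and $(c_{k,t}-y_k)/b$ have limits independent of $z$. (For $k\le k_0$, this follows by iterating forward from $c$.) So the sum in (\ref{dec}) converges in $L^1$ to a limit independent of $z$. Its product with the bounded number $s_t$ tends to $\rho_0-\rho_{reg,0}\ne0$. Therefore $s_t$ tends to a nonzero limit, independent of $z$.

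\smallskip
{\bf Step IV.} For $t=t_i(z)$, the sum $\Sigma(t)$ telescopes. Put
$$
E_k=A_t(c_{k,t})-A_t(y_k)\,,\qquad E_k^+=A_t(\tilde f_t(c_{k,t}))-A_t(\tilde f_t(y_k))\,,
$$
so that $E_0^+=E_{n+1}=0$. Integrate by parts in (\ref{feq}), and use that $A_t$ is $1/2$-H\"older and that $\tilde f_t'-f_t'=O(b)$. This gives
$$
E_k=\int_{y_k}^{c_{k,t}}\psi_t+\frac{E_k^+}{f_t'(c_{k,t})}+O(|b|^{3/2})\,,\qquad1\le k\le n\,.
$$
For $k\le n+1$, the $k$th numerator in (\ref{wild}) equals $E_k-E_{k-1}^+$, with the extra term $A_t(y_{k_0+1})-A_t(h_t(c_1))$ when $k=k_0+1$. The terms with $k>n+1$ add up to $O(\lambda^{-n}b\log|b|)=o(b)$. Hence
$$
\Sigma(t)=\frac{A_t(h_t(\phi(z)))-A_t(h_t(c_1))}{D_{k_0}}+\sum_{k=1}^n\frac1{D_{k-1}}\int_{y_k}^{c_{k,t}}\psi_t+o(b)\,.
$$
By dominated convergence, the last sum divided by $b$ has a limit independent of $z$. In view of (\ref{wild}) and Step III, there is a constant $C_*$, independent of $z$, with
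$$
A_t(h_t(\phi(z)))-A_t(h_t(c_1))=C_*t^j+o(\delta)\,.
$$
Now $A_t(h_t(y))=T_{\psi,y}(t)-\tilde R_\psi(t)\,T_{\one_I,y}(t)$. By Lemma~\ref{extra}(a), this function of $t$ equals its Taylor polynomial of degree $j$ up to $o(t^j)$, uniformly in $y$. Fix $z_0\in W$, and use this for $y=c_1$ and $y=\phi(z_0)$. We obtain polynomials $P_i$ of degree at most $j$, independent of $z$, such that
\begin{equation}\label{poly1}
A_t(h_t(\phi(z)))-A_t(h_t(\phi(z_0)))=P_i(t)+o(\delta)\,,\qquad t=t_i(z)\,.
\end{equation}

\smallskip
{\bf Step V.} We show that $A_0$ is Lipschitz on $W$. Let $\Gamma_t$ be the composition of the $N$ inverse branches of $f_t$ used in Step III, and let $\tilde\Gamma_t$ be the same composition for $\tilde f_t$. Thus $x_{k_0+1}=\Gamma_t(h_t(z))$, and on $W'$ we have $\tilde\Gamma_t\circ h_t=h_t\circ\phi$ and $\Gamma_0=\tilde\Gamma_0=\phi$. Since inverse branches contract, the backward orbits of a point of $W'$ along these compositions move by $O(t)$. So $\Gamma_t'$ and $\tilde\Gamma_t'$ are both $(1+O(Nt))\phi'$ on $W'$. Recall that $N=O(|\log t|)$ for $t=t_i(z)$, and that $h_t-\id=O(t)$.

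By Lemma~\ref{motion}, the function $c_{k_0+1,t}-\Gamma_t(h_t(z_0))$ is $C^{j+\beta}$ for small $t\ge0$, uniformly in $i$. By (\ref{param}), its value at $t=t_i(z)$ is
$$
\Gamma_t(h_t(z))-\Gamma_t(h_t(z_0))=\phi(z)-\phi(z_0)+O(\delta Nt)\,.
$$
If $P_i^*$ denotes its Taylor polynomial of degree $j$, we get
\begin{equation}\label{poly2}
\phi(z)-\phi(z_0)=P_i^*(t)+o(\delta/N)\,,\qquad t=t_i(z)\,.
\end{equation}

Put $S_t=\sum_{k<N}\psi_t\circ\tilde f_t^k\circ\tilde\Gamma_t$. Iterating (\ref{feq}), the left side of (\ref{poly1}) equals
\begin{equation}\label{blow}
\int_{h_t(z_0)}^{h_t(z)}\tilde\Gamma_t'\,S_t\,dx+\int_{h_t(z_0)}^{h_t(z)}\tilde\Gamma_t'\,dA_t\,.
\end{equation}
Let $\gamma'$ be a H\"older exponent of $\psi$. Then $S_t=S_0+O(Nt^{\gamma'})$ and $S_0=O(N)$. The functions $S_0-S_0(z_0)$ are uniformly H\"older, so along a subsequence they converge uniformly to a function $V$. Next, $\tilde\Gamma_t'/\delta$ is uniformly Lipschitz and tends uniformly to $\sigma\zeta'$. Also, $A_t\to A_0$ in $CV_r$, by Step I and (\ref{interp}). So (\ref{interp}) and (\ref{young}) allow us to pass to the limit in the second integral, after dividing by $\delta$. Thus (\ref{blow}) equals
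$$
S_0(z_0)\big(\phi(z)-\phi(z_0)\big)+\sigma\delta\,G(z)+o(\delta)\,,\qquad G(z):=\int_{z_0}^z\zeta'\,(V\,dx+dA_0)\,.
$$
Combine this with (\ref{poly1}) and (\ref{poly2}). We find polynomials $\bar P_i$ of degree at most $j$, independent of $z$, such that
$$
G(z)=\lim_{i\to\infty}\bar P_i\big(t_i(z)/\delta_i^{1/j}\big)\qquad\mbox{for every }z\in W\,.
$$
The function $\tau$ in (\ref{param}) is injective. Lagrange interpolation at $j+1$ points of $W$ therefore shows that the $\bar P_i$ converge to a polynomial $\bar P$. So $G=\bar P\circ\tau$ is Lipschitz. Since $dA_0=dG/\zeta'-V\,dx$, the function $A_0$ is Lipschitz on $W$.

\smallskip
{\bf Step VI.} By (\ref{feq}), we have $d(A_0\circ f)=f'\,(dA_0-\psi_0\,dx)$ on each half of $I$. So $A_0$ is Lipschitz on each interval $f^k(W)$, and $\psi_0=A_0'-A_0'\circ f$ almost everywhere there. The invariant density of a piecewise expanding, piecewise $C^2$ map is essentially bounded away from zero on its support \cite[\S8.2]{BG}. By Lemma~\ref{extra}(b), $\PP_0^l\one_W$ tends uniformly to $|W|\rho_0$. Hence $\bigcup_{k\le l}f^k(W)$ has full $\mu_0$-measure for some $l$. So $A_0'\in L^\infty(\mu_0)$, and $\psi$ is cohomologous to a constant.
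\end{proof}

It remains to prove the lemma used in Step III. It makes no assumption on the recurrence of $c$ or on the two slopes at $c$.

\begin{lemma}\label{long}
Let $f$ be a piecewise expanding, piecewise $C^2$ unimodal map. Let $\sigma=\pm1$, with $\sigma=-1$ if $c$ is periodic or $c_1=1$. For every small enough $\eta>0$, there are arbitrarily small $\delta>0$ with the following property. If $N$ is the first integer with $|f^N(c_1+\sigma[0,\delta])|\ge\eta$, then $K=c_1+\sigma(\delta/2,\delta)$ lies in an $N$-cylinder, and $|f^N(K)|\ge\eta/(2C_d)$.
\end{lemma}

\begin{proof}
Put $y=c_1+\sigma\delta$, $U_n=f^n(c_1+\sigma[0,\delta])$, $\ell_n(\delta)=|U_n|$, and $d_n=|c_{n+1}-c|$. Call $n<N=N(\delta)$ a \emph{fold} for $\delta$ if $c$ is interior to $U_n$. In that case $d_n\le\ell_n(\delta)<\eta$. If $c$ is periodic and $\eta$ is small, then by induction $c_{n+1}$ is an endpoint of $U_n$ and there are no folds, so every small $\delta$ will do. Assume from now on that $c$ is not periodic.

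{\bf Step I.} The set $\mathcal R=\{n:d_n<\eta\}$ does not depend on $\delta$. Its elements are at least $T_\eta$ apart, where $T_\eta\to\infty$ as $\eta\to0$. We have $\ell_{n+1}\ge\ell_n/2$ at a fold, and $\ell_{n+1}\ge\lambda\ell_n$ at other times $n<N$. So $N(\delta)\le C_0|\log\delta|$ for small $\eta$ and $\delta$, with $C_0$ independent of $\eta$.

{\bf Step II.} Put $\varepsilon_0=1/(6C_d^2\Lambda^2)$ and
$$
B_n(\delta)=\sum_{m<n,\ m\ \mathrm{fold}}\frac{d_m}{\ell_m(\delta)}\,,\qquad
\Omega_n=\{\delta:\ n\le N(\delta),\ B_n(\delta)\le\varepsilon_0\}\,.
$$
We claim that, for $\delta\in\Omega_n$, there is an interval $Y_n\subset U_0$, with endpoint $y$ and length at least $\delta/2$, which $f^n$ maps monotonically \emph{onto} $U_n$.

We construct $Y_m$ for $m\le n$ by induction, starting from $Y_0=U_0$. One endpoint of $U_m$ is $f^m(y)$, and we call the other one $e_m$. If $m$ is not a fold, put $Y_{m+1}=Y_m$. If $m$ is the first fold, then $e_m=c_{m+1}$. If $m$ is a later fold, let $m'$ be the previous one. The construction below gives $e_{m'+1}=c_1$, so $|c_{m'+2}-e_{m'+1}|\le\Lambda d_{m'}$. Since $f^{m-m'-1}$ is monotone on $U_{m'+1}$, distortion gives
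$$
\varepsilon_m:=\frac{|c-e_m|}{\ell_m}\le\frac{d_m}{\ell_m}+2C_d\Lambda\frac{d_{m'}}{\ell_{m'}}\,.
$$
For the first fold, the last term is absent. The sum of these ratios over all folds up to $m$ is thus at most $3C_d\Lambda\varepsilon_0=1/(2C_d\Lambda)$. In particular,
$$
|f([e_m,c])|\le\ell_m/2\le|f([c,f^m(y)])|\,.
$$
Both images have right endpoint $c_1$. So $U_{m+1}=f([c,f^m(y)])$ and $e_{m+1}=c_1$. Let $Y_{m+1}$ be the part of $Y_m$ which $f^m$ maps onto $[c,f^m(y)]$. We have removed a length of at most $C_d\varepsilon_m\delta$, and these lengths add up to at most $\delta/2$. This proves the claim.

By the claim and distortion, any $\delta$ with $B_{N(\delta)}(\delta)\le\varepsilon_0$ has the required property.

{\bf Step III.} We find such $\delta$ by averaging. The function $\ell_n$ is nondecreasing and Lipschitz. Let $\delta\in\Omega_n$, and exclude the finitely many values for which $y$ is a turning point of $f^n$. By Step II, increasing $\delta$ pushes the endpoint $f^n(y)$ of $U_n$ outwards. So the right derivative of $\ell_n$ at $\delta$ is $|(f^n)'(y)|\ge\ell_n(\delta)/(C_d\delta)$. Let $\Omega_n'$ be the set of $\delta\in\Omega_n$ for which $n$ is a fold. It is empty unless $n\in\mathcal R$, and
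\begin{equation}\label{cost}
\int_{\Omega_n'}\frac{d_n}{\ell_n(\delta)}\,\frac{d\delta}\delta\le C_d\int_{d_n}^\infty\frac{d_n}{\ell^2}\,d\ell=C_d\,.
\end{equation}
Suppose that $B_{N(\delta)}(\delta)>\varepsilon_0$ for all $\delta\in[e^{-2L},e^{-L}]$. Summing up to the first fold at which $\varepsilon_0$ is exceeded, we see that $\sum_n\one_{\Omega_n'}(\delta)\,d_n/\ell_n(\delta)>\varepsilon_0$ for these $\delta$. Integrate against $d\delta/\delta$. By (\ref{cost}) and Step I,
$$
\varepsilon_0L\le C_d\,\#\big(\mathcal R\cap[0,2C_0L]\big)\le C_d\big(1+2C_0L/T_\eta\big)\,.
$$
If $\eta$ is so small that $2C_0C_d/T_\eta<\varepsilon_0$, this fails for all large $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nowhere}]
Move the parameter under study to $0$. Transversality means that $\partial_t\kappa(0)\ne0$. By Lemma~\ref{project} the family is not tangent to order one, and Theorem~\ref{main2}(2) applies.

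Tent maps with slope $t>\sqrt2$ are good, since $t^q>2$ for $q\ge2$. For them $w_t=0$ and $\partial_tf_t=(f_t+1)/t$. Integrating (\ref{dec}) gives
$$
1=s_t\sum_{k=1}^{M_t}\frac{c_{k,t}+1}{D_{k-1}}=t\,s_t\,J(f_t,\partial_tf_t)\,,
$$
so the family is transversal. As is well known, the support of $\mu_t$ is $[c_{2,t},c_{1,t}]$. It contains a fixed point and an orbit of period two, on which the averages of $x$ are $(t-1)/(t+1)$ and $(t-1)/(t^2+1)$. These differ, so $x$ is not cohomologous to a constant.
\end{proof}

\begin{appendix}
\section{The smoothness assumptions in Theorem~\ref{main1} are sharp}\label{sharp}

\begin{proposition}
Let $j\ge1$.
\begin{enumerate}
\item There are a unimodal family with $C^\infty$ branches $F_\pm$, in the topological class of $f_0$, and an observable $\psi$ with $\psi^{(j-1)}\in L^\infty$, such that $R_\psi$ has no Taylor expansion of order $j$ at $0$.
\item There are a unimodal family with branches $F_\pm$ of class $C^{j+1}$ in $(t,x)$, in the topological class of $f_0$, and an analytic observable $\psi$, such that $R_\psi$ is not $C^j$ in any neighbourhood of $0$.
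\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $f$ be a tent map with slope in $(\sqrt2,2)$, so that $\rho_0(c_1-)>0$. Let $Y$ be smooth, equal to $1$ near $c_1$, and zero near $-1$, $0$ and $1$. Put $h_t=\id+tY$, $f_t=h_t\circ f\circ h_t^{-1}$, and $\psi(x)=(x-c_1)^{j-1}\one_{x>c_1}$. Then $R_\psi(t)=0$ for $t\le0$, while $R_\psi(t)=(\rho_0(c_1-)/j+o(1))\,t^j$ for $t>0$.

(2) Let $f(x)=1-2|x|$, $\vartheta=\pi(x+1)/2$, and $\psi=\cos\vartheta$. Then $\rho_0=1/2$, and $\LL_0$ maps $\cos m\vartheta$ to $\cos(m\vartheta/2)$ if $m$ is even, and to $0$ if $m$ is odd. Let $X=\sum_m\xi_m\sin m\vartheta$ be a finite sum. For small $s$, the maps $(\id+sX)\circ f$ have two full branches, so they are conjugate to $f$. For this family, $\rho_s-\rho_0=\QQ_s(\LL_s\rho_0-\rho_0)$. By Lemma~\ref{extra}(d),
\begin{equation}\label{resp}
\partial_s\int\psi\,\rho_s\,dx\,\Big|_{s=0}=-\frac12\int\psi\,\QQ_0X'\,dx=-\frac12\sum_{n\ge0}\big(\mbox{coefficient of $\cos2^n\vartheta$ in $X'$}\big)\,.
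\end{equation}
We use a classical Riesz product (see \cite{Zy}). Define the sine polynomial $X_k$ by
$$
X_k'=2^{-k}\,\mathrm{Im}\prod_{n=k+1}^{k+16^k}\big(1+\sqrt{-1}\;4^{-k}\cos4^n\vartheta\big)\,.
$$
Then $\sup|X_k'|\le2^{1-k}$, and all frequencies are nonzero multiples of $4^k$. A product of two or more of the cosines has no frequency which is a power of $2$. So (\ref{resp}) equals $-2^{k-1}$ for $X=X_k$.

Let $\chi$ be smooth, even, supported in $[-1,1]$, and equal to $1$ near $0$. Writing $X_k=\sum_m\xi_m\sin m\vartheta$, put
$$
Y_k(t,x)=t^j\sum_m\chi(mt)\,\xi_m\sin m\vartheta\,.
$$
This function vanishes for $|t|\ge4^{-k}$, and equals $t^jX_k$ for $t$ near $0$. Let $\chi_j(u)=u^j\chi(u)$. Up to a constant factor, $\partial_t^l\partial_x^{j+1-l}Y_k$ is obtained from $X_k'$ by the Fourier multiplier $\chi_j^{(l)}(mt)$, $m\in\mathbb Z$. By Fourier inversion, this multiplier is an integral of translations against a finite measure whose mass does not depend on $t$. The derivatives of lower order are recovered by integrating in $t$. Hence $\|Y_k\|_{C^{j+1}}\le C2^{-k}$.

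For large $k_1$, the formula
$$
f_t(x)=f(x)+\sum_{k\ge k_1}Y_k\big(t-2^{-k},f(x)\big)
$$
thus defines a family with two full expanding branches of class $C^{j+1}$. The terms have disjoint supports in $t$. By (\ref{resp}), as $t\to2^{-k}$,
$$
R_\psi(t)=R_\psi(2^{-k})-(2^{k-1}+o(1))\,(t-2^{-k})^j\,.
$$
If $R_\psi$ were $C^j$ near $0$, we would have $R_\psi^{(j)}(2^{-k})=-j!\,2^{k-1}$ for all large $k$, which is impossible.
\end{proof}
\end{appendix}

\begin{thebibliography}{BS3}

\bibitem[Ba]{Ba} V. Baladi, \emph{On the susceptibility function of piecewise expanding interval maps}, Comm. Math. Phys. \textbf{275} (2007), 839--859.

\bibitem[Ba2]{Ba2} V. Baladi, \emph{Linear response, or else}, Proceedings of the ICM, Seoul 2014; arXiv:1408.2937.

\bibitem[BS1]{BS1} V. Baladi and D. Smania, \emph{Linear response formula for piecewise expanding unimodal maps}, Nonlinearity \textbf{21} (2008), 677--711.

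\bibitem[BS2]{BS2} V. Baladi and D. Smania, \emph{Smooth deformations of piecewise expanding unimodal maps}, Discrete Contin. Dyn. Syst. \textbf{23} (2009), 685--703.

\bibitem[BS3]{BS3} V. Baladi and D. Smania, \emph{Alternative proofs of linear response for piecewise expanding unimodal maps}, arXiv:0803.3344.

\bibitem[BG]{BG} A. Boyarsky and P. G\'ora, \emph{Laws of Chaos}, Birkh\"auser, Boston, 1997.

\bibitem[Co1]{Co1} F. Contreras, \emph{Regularity of absolutely continuous invariant measures for piecewise expanding unimodal maps}, Ph.D. thesis, University of Maryland, 2014.

\bibitem[Co2]{Co2} F. Contreras, \emph{Modulus of continuity of averages of SRB measures for a transversal family of piecewise expanding unimodal maps}, arXiv:1604.03365.

\bibitem[dLS]{dLS} A. de Lima and D. Smania, \emph{Central limit theorem for the modulus of continuity of averages of observables on transversal families of piecewise expanding unimodal maps}, arXiv:1503.01423.

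\bibitem[GS]{GS} C. Grotta-Ragazzo and D. Smania, \emph{Birkhoff sums as distributions II: Applications to deformations of dynamical systems}, arXiv:2104.04820.

\bibitem[He]{He} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. \textbf{118} (1993), 627--634.

\bibitem[Ke]{Ke} G. Keller, \emph{Stochastic stability in some chaotic dynamical systems}, Monatsh. Math. \textbf{94} (1982), 313--333.

\bibitem[LY]{LY} A. Lasota and J. A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

\bibitem[LiY]{LiY} T.-Y. Li and J. A. Yorke, \emph{Ergodic transformations from an interval into itself}, Trans. Amer. Math. Soc. \textbf{235} (1978), 183--192.

\bibitem[MS]{MS} W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics}, Springer, Berlin, 1993.

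\bibitem[Ru]{Ru} D. Ruelle, \emph{Differentiation of SRB states}, Comm. Math. Phys. \textbf{187} (1997), 227--241.

\bibitem[W]{W} S. Wong, \emph{Some metric properties of piecewise monotonic mappings of the unit interval}, Trans. Amer. Math. Soc. \textbf{246} (1978), 493--500.

\bibitem[Yo]{Yo} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. \textbf{67} (1936), 251--282.

\bibitem[Zy]{Zy} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
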